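\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bj}{\mathbf j}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\mult}[1]{\langle #1\rangle}

\begin{document}

\title[Morava $K$-theory of real flag manifolds]{The size of the Morava $K$-theory of real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

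\begin{abstract}
We determine the dimension of the $2$-primary Morava $K$-theory $K(n)^*(X)$ of every real flag manifold $X=O(m)/O(d_1)\times\dots\times O(d_s)$, up to a factor that depends only on $n$. For complete flags in $\R^m$, for example, it has order $2^{(n+1/2)m}m^{-(2^n-1)/2}$. For almost all flag manifolds we obtain an asymptotic formula, and show that the proportion of the Atiyah--Hirzebruch spectral sequence lost after the differential $d_{2^{n+1}-1}$ tends to zero.

The lower bounds come from the chromatic fixed point theorem of Kuhn and Lloyd. Our main work is to prove matching upper bounds for $Q_n$-homology. We reduce these to estimates for the Koszul homology of symmetric functions acting on tensor products of exterior powers of $\F_2[x]/(x^{2^n})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bd=(d_1,\dots,d_s)$ be a sequence of positive integers with sum $m$, and let
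$$\Fl(\bd)=O(m)/O(d_1)\times\dots\times O(d_s)$$
be the corresponding manifold of flags in $\R^m$. Throughout, $r$ is the number of odd $d_l$, and $e=(m-r)/2=\sum_l\lfloor d_l/2\rfloor$. For a sequence $\mathbf a$ of nonnegative integers, $|\mathbf a|$ is its sum and $\mult{\mathbf a}=|\mathbf a|!/\prod a_l!$ is its multinomial coefficient.

The ordinary cohomology of $\Fl(\bd)$ is well understood.
\begin{enumerate}
\item $H^*(\Fl(\bd);\Z/2)$ has dimension $\mult{\bd}$ \cite{borel}.
\item $H^*(\Fl(\bd);\Q)$ has dimension $2^{\lfloor r/2\rfloor}\mult{\lfloor d_1/2\rfloor,\dots,\lfloor d_s/2\rfloor}$; see \cite{he}.
\item All torsion in $H^*(\Fl(\bd);\Z)$ has order $2$ \cite{hmw}.
\end{enumerate}

The Morava $K$-theories at the prime $2$ interpolate between (2) and (1). For a finite complex $X$, let $k_n(X)=\dim_{K(n)^*}K(n)^*(X)$, where $K(0)=H\Q$. Let $k_{Q_n}(X)$ be the dimension of the homology of $H^*(X;\Z/2)$ with respect to the Milnor primitive $Q_n$. For $n\geq1$, this is the dimension over $K(n)^*$ of the page $E_{2^{n+1}}$ of the Atiyah--Hirzebruch spectral sequence (AHSS), so $k_n(X)\le k_{Q_n}(X)$.

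Kuhn and Lloyd \cite{kl2} used group actions to bound $k_n$ from below for the Grassmannians, the case $s=2$, and conjectured that their bound equals $k_{Q_n}$. We show that fixed points account for the size of Morava K-theory for all real flag manifolds: always up to a bounded factor, and almost always up to a factor tending to $1$.

Fix $n\ge1$ and put $q=2^n$. We write $f\ll g$ if $f\le Cg$ for a constant $C$ \emph{depending only on $n$}, and $f\asymp g$ if $f\ll g\ll f$.

\subsection{The order of magnitude}
Let
$$\delta(\bd)=\min\Big\{1,\ \frac{e+1}{\sqrt{r+1}}\Big\}^{q-1}.$$

\begin{thm}\label{size thm}
For all $\bd$, with any number of steps of any sizes,
$$k_n(\Fl(\bd))\ \asymp\ k_{Q_n}(\Fl(\bd))\ \asymp\ q^r\,\delta(\bd)\,k_0(\Fl(\bd)).$$
\end{thm}

Thus passing from rational cohomology to $K(n)$ multiplies the dimension by about $2^n$ for each odd step, with a polynomial correction when the flags are nearly complete. Using (2), we get the following special cases.

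\begin{cor}
(a) For the manifold of complete flags in $\R^m$,
$$k_n(\Fl(1,\dots,1))\asymp 2^{(n+1/2)m}\,m^{-(2^n-1)/2}.$$

(b) If $d_1,\dots,d_{s-1}$ are fixed and $m\to\infty$, then $k_n(\Fl(\bd))$ has polynomial growth of degree exactly $\sum_{l<s}\lfloor d_l/2\rfloor$, for every $n$.

(c) If all the $d_l$ are even, then $k_n(\Fl(\bd))\asymp k_0(\Fl(\bd))$.
\end{cor}

\subsection{Sharpness of the chromatic fixed point bound}
Kuhn and Lloyd \cite{kl1}, building on \cite{six}, proved that
\begin{equation}\label{floyd}
k_i(X)\ge k_{i-1}(X^{C})\qquad(i\geq 1)
\end{equation}
whenever $C$ is a cyclic $2$-group and $X$ is a finite $C$-CW complex.

Let $h=\lfloor m/2\rfloor$, and write $h=\nu_1+\dots+\nu_q$ with integers $\nu_1\ge\dots\ge\nu_q\ge\nu_1-1$. Put $\mu_\alpha=2\nu_\alpha$, except that $\mu_q=2\nu_q+1$ if $m$ is odd. Let $A=C_2^n$ act on $\R^m$ so that its $q$ characters have multiplicities $\mu_1,\dots,\mu_q$, and define
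$$F_n(\bd)=\dim_\Q H^*(\Fl(\bd)^A;\Q).$$
Applying \eqref{floyd} $n$ times gives $F_n(\bd)\le k_n(\Fl(\bd))$.

\begin{thm}\label{sharp thm}
There is a constant $C$, depending only on $n$, such that for all $\bd$
$$F_n(\bd)\le k_n(\Fl(\bd))\le k_{Q_n}(\Fl(\bd))\le C\,F_n(\bd).$$
\end{thm}

For most $\bd$ we can remove the constant. Let $\cJ$ be the set of sequences $\bj=(j_1,\dots,j_s)$ with $0\le j_l\le\min(d_l,q)$ and $j_l\equiv d_l \bmod 2$. Put
$$\omega(\bj)=2^{\lfloor|\bj|/2\rfloor}\,\mult{(\bd-\bj)/2}\prod_{l=1}^s\binom q{j_l},\qquad \Omega(\bd)=\sum_{\bj\in\cJ}\omega(\bj).$$

\begin{thm}\label{asymptotic thm}
Let $\bd$ vary so that $r\to\infty$ and $e/\sqrt r\to\infty$. Then
$$F_n(\bd)\ \sim\ k_n(\Fl(\bd))\ \sim\ k_{Q_n}(\Fl(\bd))\ \sim\ 2^{1-q}\,\Omega(\bd).$$
In particular, the proportion of $E_{2^{n+1}}$ that survives to $E_\infty$ in the AHSS tends to $1$.
\end{thm}

This covers almost all of the $2^{m-1}$ sequences $\bd$ with sum $m$. Indeed, by the law of large numbers, the proportion with at least $m/5$ entries equal to $1$ and at least $m/10$ entries equal to $2$ tends to $1$. As an example, if $\bd$ consists of $r$ ones and $e$ twos, then in the stated range
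$$k_n(\Fl(\bd))\sim 2^{1-q}\exp(q^2-q)\,2^{\lfloor r/2\rfloor}q^r\,e!\,.$$

These theorems are estimates. We expect that $k_{Q_n}(\Fl(\bd))=F_n(\bd)$ always, but we do not prove this; see \S\ref{conj section}.

The lower bounds are counting arguments, given in \S\ref{lower section}. The upper bounds have three ingredients. In \S\ref{Qn section} we replace the Stiefel--Whitney relations that define $H^*(\Fl(\bd);\Z/2)$ by about half as many relations, almost all of which are $Q_n$-cycles. This turns the problem into one about Koszul homology. In \S\ref{upper section} we find the factor $\delta(\bd)$ by degenerating a Koszul complex to a tensor product of $q-1$ simpler ones. In \S\ref{asymptotic section} we find the factor $2^{1-q}$ by showing that the relevant modules are nearly free over a Hopf algebra of dimension $2^{q-1}$.

\subsection{Comparison with other work}
Statement (3) says that $k_{Q_0}=k_0$ for real flag manifolds. It is due to Ehresmann \cite{ehresmann} for Grassmannians, and to Hudson, Matszangosz and Wendt \cite{hmw} in general. For complex $K$-theory, Grassmannians have been studied with the Hodgkin spectral sequence; see Podder and Sankaran \cite{ps}.

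The idea of comparing \eqref{floyd} with $Q_n$-homology is from \cite{kl1,kl2}. In \cite{kl2}, $k_n(\Gr_d(\R^m))$ is determined when $m\le2^{n+1}$ or $d\le2$. Our $F_n(\bd)$ specializes to the lower bound given there, although the group used is different.

The Morava $K$-theory of $BO(d)$ was computed by Kono and Yagita \cite{ky} and by Kitchloo and Wilson \cite{kw}. Proposition \ref{BO prop} is a version of the Kitchloo--Wilson basis that keeps track of the action of Chern classes. Two ideas come from modular representation theory. The recursion in Lemma \ref{D lemma} is modeled on Donkin's tensor product formula for tilting modules \cite{donkin}. Lemma \ref{free lemma} is an instance of the principle that high tensor powers of a faithful module are mostly projective \cite{bs}. We prove what we need directly.

\section{The lower bounds}\label{lower section}

We abbreviate $k_0(\Fl(\bd))$, $\delta(\bd)$ and $\Omega(\bd)$ to $k_0$, $\delta$ and $\Omega$.

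\subsection{A fixed point formula}
Given $\bj\in\cJ$, choose subsets $Y_1,\dots,Y_s$ of $\{1,\dots,q\}$, of sizes $j_1,\dots,j_s$, independently and uniformly at random. Let $\rho_\alpha$ be the number of them that contain $\alpha$. Let $\Pr(\bj)$ be the probability that $\mu_\alpha-\rho_\alpha$ is even and nonnegative for every $\alpha$.

\begin{prop}\label{fixed prop}
$F_n(\bd)=\sum_{\bj\in\cJ}\omega(\bj)\Pr(\bj)$.
\end{prop}

\begin{proof}
An $A$-invariant subspace is the sum of its isotypic parts. Hence
$$\Fl(\bd)^A=\bigsqcup\ \prod_{\alpha=1}^q\Fl(d_{1\alpha},\dots,d_{s\alpha}),$$
where the union is over the nonnegative integer matrices $(d_{l\alpha})$ with row sums $d_l$ and column sums $\mu_\alpha$, and steps of size zero are ignored.

Write $d_{l\alpha}=y_{l\alpha}+2u_{l\alpha}$ with $y_{l\alpha}\in\{0,1\}$. A matrix $y$ with row sums $j_l$ and column sums $\rho_\alpha$ occurs exactly when $\bj\in\cJ$ and each $\mu_\alpha-\rho_\alpha$ is even and nonnegative. At most one $\rho_\alpha$ is then odd. By (2), the components with this $y$ contribute
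$$2^{\lfloor|\bj|/2\rfloor}\sum_u\prod_\alpha\mult{u_{1\alpha},\dots,u_{s\alpha}}=2^{\lfloor|\bj|/2\rfloor}\mult{(\bd-\bj)/2},$$
by the multinomial Vandermonde identity. The number of such $y$ with row sums $\bj$ is $\Pr(\bj)\prod_l\binom q{j_l}$.
\end{proof}

\subsection{Estimating the terms}
Call $a=(|\bj|-r)/2$ the \emph{excess} of $\bj$. Then $0\le a\le e$, and at least $r-a$ of the $j_l$ equal $1$. There is one sequence $\bj^0$ of excess zero, and $\omega(\bj^0)=q^rk_0$.

For $v\in\{q-1,q\}$, define $\omega_v(\bj)$ like $\omega(\bj)$, but with $\binom v{j_l}$ in place of $\binom q{j_l}$.

\begin{lem}\label{weight lemma}
The sum of $\omega_v(\bj)$ over the $\bj$ of excess $a$ is at most $v^rk_0\,q^{2a}/a!$. In particular, $\Omega\asymp q^rk_0$.
\end{lem}

\begin{proof}
Write $d_l=\epsilon_l+2e_l$ and $j_l=\epsilon_l+2a_l$ with $\epsilon_l\in\{0,1\}$. Then $\binom v{j_l}\le v^{\epsilon_l}q^{2a_l}/(2^{a_l}a_l!)$, so
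$$\omega_v(\bj)\le v^r\,2^{\lfloor r/2\rfloor}\,\frac{q^{2a}}{a!}\,\mult{\mathbf a}\mult{\mathbf e-\mathbf a}.$$
For $a\le e$, the sum of $\mult{\mathbf a}\mult{\mathbf e-\mathbf a}$ over all $\mathbf a\le\mathbf e$ with $|\mathbf a|=a$ is $\mult{\mathbf e}$.
\end{proof}

\begin{prop}\label{lower prop}
(a) $F_n(\bd)\gg q^r\delta k_0$.

(b) If $r\to\infty$ and $e/\sqrt r\to\infty$, then $F_n(\bd)\ge(2^{1-q}-o(1))\Omega$.
\end{prop}

\begin{proof}
Note that $|\mu_\alpha-m/q|\le3$.

(a) It suffices to show that $\Pr(\bj^0)\gg\delta$. We have
$$\Pr(\bj^0)=\sum_{\mathbf u}q^{-r}\mult{\mu-2\mathbf u},$$
summed over $\mathbf u$ with $0\le u_\alpha\le\nu_\alpha$ and $|\mathbf u|=e$. The sum is nonempty because $e\le h$. This deals with any bounded range of $r$, so suppose that $r$ is large.

Let $t=\min(\lfloor e/q\rfloor,\lfloor\sqrt r\rfloor)$. Choose $u_1,\dots,u_{q-1}$ freely between $\lfloor e/q\rfloor-t$ and $\lfloor e/q\rfloor$, and let $u_q\geq0$ be determined by $|\mathbf u|=e$. Every entry of $\mu-2\mathbf u$ is then $r/q+O(\sqrt r)$, and in particular is positive. Stirling's formula gives $q^{-r}\mult{\mu-2\mathbf u}\gg r^{-(q-1)/2}$. There are $(t+1)^{q-1}$ choices, and $t+1\gg\min(e+1,\sqrt r)$.

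(b) By Lemma \ref{weight lemma}, the $\bj$ of excess greater than $\min(e,r)/2$ contribute $o(\Omega)$ to $\Omega$. It therefore suffices to show that $\Pr(\bj)\ge2^{1-q}-o(1)$, uniformly over the remaining $\bj$.

The probability that $\rho_\alpha\equiv\mu_\alpha\bmod2$ for all $\alpha$ is
$$2^{-q}\sum_{I\subseteq\{1,\dots,q\}}(-1)^{\sum_{\alpha\in I}\mu_\alpha}\prod_l\mathbb E\big((-1)^{|I\cap Y_l|}\big).$$
The empty set and the full set each contribute $1$ to the sum, since $|\bj|\equiv m \bmod 2$. Every other term has absolute value at most $(1-2/q)^{r/2}$, since at least $r/2$ of the $j_l$ equal $1$. So this probability is $2^{1-q}+o(1)$.

Next, $\rho_\alpha$ is a sum of at most $2r$ independent indicator variables, and its mean is $|\bj|/q\le(m-e)/q\le\mu_\alpha+3-e/q$. By Hoeffding's inequality, the probability that $\rho_\alpha>\mu_\alpha$ is eventually at most $\exp(-(e/q-3)^2/r)=o(1)$.
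\end{proof}

\section{The $Q_n$-homology of $\Fl(\bd)$: reduction to Koszul homology}\label{Qn section}

There are only finitely many $\bd$ with $m<2q$, and these affect only the constants in our theorems. So in \S\S\ref{Qn section}--\ref{asymptotic section} we assume that $m\ge2q$.

\subsection{Differential modules and Koszul complexes}
Let $\F=\Z/2$. A \emph{differential module} is an $\F$-vector space $M$ with an operator $\partial$ of square zero. When a differential algebra acts on $M$, we require the Leibniz rule. Write $\|M\|=\dim H(M)$. In a short exact sequence of differential modules, each of the three dimensions is at most the sum of the other two.

\begin{lem}\label{square lemma}
Let $M$ be a differential module.

(a) If $M$ is free over $\F[y]/(y^4)$, with $\partial y=0$, then $\|M/y\|\le\|M/y^2\|$.

(b) If $M$ is free over $\F[u,v]$, with $\partial u=v$, then $\|M/(u,v)\|=\|M/u^2\|$.
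\end{lem}

\begin{proof}
(a) Choose a basis and write $\partial=\partial_0+y\partial_1+y^2\partial_2+y^3\partial_3$. The connecting map of $0\to M/y\to M/y^2\to M/y\to0$ is induced by $\partial_1$. It has square zero, as $\partial_1^2=\partial_0\partial_2+\partial_2\partial_0$. So the dimensions of its kernel and cokernel add up to at least $\|M/y\|$.

(b) The kernel of $M/u^2\to M/(u,v)$ is $K\otimes_{\F[u,v]}M$, where $K=(u,v)/(u^2)$. Regard $K$ as a subspace of $\F[u,v^{\pm1}]/(u^2)$. It is closed under multiplication by $u/v$, and $\partial(u/v)=1$. This multiplication is therefore a contracting homotopy of the kernel.
\end{proof}

For commuting operators $a_1,\dots,a_k$ on a vector space $T$, let $\kappa(a_1,\dots,a_k;T)$ be the total dimension of their Koszul homology, and let
$$\beta(a_1,\dots,a_k;T)=2^{-k}\kappa(a_1,\dots,a_k;T).$$
We use the following standard properties.
\begin{enumerate}
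\item[(K1)] $\kappa$ is subadditive on short exact sequences, and multiplicative on external tensor products. If $T$ is finite dimensional and filtered, then passing to the associated graded space and the leading terms of the $a_i$ does not decrease $\kappa$.
\item[(K2)] Appending an operator $y$ does not increase $\beta$. It leaves $\beta$ unchanged if $y$ lies in the ideal generated by the $a_i$ in a commutative ring of operators. It at most halves $\beta$ if $y^2=0$.
\item[(K3)] If $a_1,\dots,a_k$ commute with $\partial$ and form a regular sequence on a differential module $M$, then $\|M/(a_1,\dots,a_k)\|\le\kappa(a_1,\dots,a_k;H(M))$.
\end{enumerate}
For (K2), note that the new Koszul homology is an extension of the kernel and the cokernel of $y$ on the old one. For (K3), give the Koszul resolution of $M/(a_1,\dots,a_k)$ its total differential and filter it by exterior degree.

By (K2), $\beta(\fa;T)$ is well defined for an ideal $\fa$ of a commutative algebra acting on a finite dimensional $T$. It depends only on $\fa+\Ann T$, it does not increase when $\fa$ is enlarged, and it is at most $\dim T$.

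\subsection{Replacing the Stiefel--Whitney relations}
Let $B=H^*(BO(m);\F)=\F[w_1,\dots,w_m]$, the ring of symmetric polynomials in $t_1,\dots,t_m$. Let
$$N=H^*(BO(d_1)\times\dots\times BO(d_s);\F).$$
Then $N$ is free over $B$, and $H^*(\Fl(\bd);\F)=N/(w_1,\dots,w_m)$ \cite{borel}. The operation $\partial=Q_n$ is the derivation with $\partial t_a=t_a^{2q}$.

Put $p_j=\sum_a t_a^j$, $\pi_j=p_j^2=p_{2j}$, and $c_j=w_j^2$. For odd $j$ we have $\partial p_j=p_{j+2q-1}$. By Newton's identities, $p_1,p_3,\dots,p_{2q-1}$ can replace $w_1,w_3,\dots,w_{2q-1}$ as polynomial generators of $B$, and they generate the same ideal $I$. Define
$$R=\F[p_1,p_3,\dots,p_{2q-3}],\qquad J=(p_1,p_3,\dots,p_{2q-3},\ c_2,c_4,\dots,c_{2h}).$$
The differentials of the generators of $R$ are $\pi_q,\dots,\pi_{2q-2}$, which lie in $R$. Also $\partial p_{2q-1}=p_{2q-1}^2$. So $I$, $R$ and $J$ are closed under $\partial$.

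Let $N^\tau$ denote $N$ with the twisted differential $\partial+p_{2q-1}$.

\begin{prop}\label{reduction prop}
$k_{Q_n}(\Fl(\bd))\le\|N/J\|+\|N^\tau/J\|$.
\end{prop}

\begin{proof}
Let $w(z)=\prod_a(z+t_a)$. Writing $t_a^{2q}=z^{2q}+(z^{2q}+t_a^{2q})$ gives
$$\partial w(z)=z^{2q}w'(z)+w(z)\sum_{j=0}^{2q-1}p_jz^{2q-1-j},$$
where $p_0=m$. Comparing coefficients, $\partial w_i\equiv(i+1)w_{i+2q-1}\bmod I$, with $w_k=0$ for $k>m$. Put $h'=\lfloor(m-2q+1)/2\rfloor$. Then, as differential algebras,
$$B/I=\bigotimes_{1\le i\le h'}\F[w_{2i},\partial w_{2i}]\ \otimes\bigotimes_{h'<i\le h}\F[w_{2i}],$$
where $\partial=0$ on the factors with $i>h'$.

Start with $N/(w_1,\dots,w_m)$, and treat one tensor factor at a time. For $i\le h'$, Lemma \ref{square lemma}(b) lets us replace the relations $w_{2i},\partial w_{2i}$ by $c_{2i}$. For $i>h'$, Lemma \ref{square lemma}(a) lets us replace $w_{2i}$ by $c_{2i}$. Neither step decreases the dimension of the homology. We conclude that
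$$k_{Q_n}(\Fl(\bd))\le\|N/(J,p_{2q-1})\|.$$
Finally, multiplication by $p_{2q-1}$ gives a short exact sequence of differential modules
$$0\to N^\tau/J\to N/J\to N/(J,p_{2q-1})\to0.$$
\end{proof}

We write $\pi$ for the sequence $\pi_1,\pi_3,\dots,\pi_{2q-3}$ and $\mathbf c$ for $c_2,c_4,\dots,c_{2h}$. All of these elements are cycles.

\begin{lem}\label{R lemma}
If $M$ is a differential $R$-module that is free over $R$, then
$$\|M/(p_1,p_3,\dots,p_{2q-3})\|\le\|M/(\pi)\|\le2^{q-1}\|M\|.$$
\end{lem}

\begin{proof}
The second inequality follows from (K3). For the first, we replace $p_j$ by $p_j^2$ in increasing order of $j$. With indices running over the odd numbers up to $2q-3$, let
$$\mathfrak b=(p_i^2\ (i<j),\ \ p_j^4,\ \ p_i\ (i>j))\subset R.$$
We have $\partial p_i=p_{i'}^{2^b}$, where $i+2q-1=2^bi'$ with $i'$ odd and $b\ge1$. If $i\ge j$ and $i'=j$, then $2^bj>2j$, so $b\ge2$. Thus $\partial p_i\in\mathfrak b$ for all $i\ge j$. Hence $\mathfrak b$ is closed under $\partial$, and $p_j$ commutes with $\partial$ on $M/\mathfrak b$. Now apply Lemma \ref{square lemma}(a) to $M/\mathfrak b$ with $y=p_j$.
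\end{proof}

\subsection{The $Q_n$-homology of $BO(d)$ as a module over Chern classes}
Put $x_a=t_a^2$. Let $\cS=\F[c_1,c_2,\dots]$ be the Hopf algebra of symmetric functions in the $x_a$, graded by degree in the $x_a$. The series $c(z)=\sum c_kz^k$ is grouplike, and the power sums $\pi_k$ are primitive. If $U$ is an $\F[x]$-module, then $\cS$ acts on $U^{\otimes j}$, with $c(z)$ acting as $(1+xz)^{\otimes j}$. It also acts on the symmetric tensors $\Gamma^jU$ and on the exterior power $\Lambda^jU$.

Let $V=\F[x]/(x^q)$. Let $\Pi_i=\F[P_1,\dots,P_i]$, with $c(z)$ acting as $1+P_1z^2+\dots+P_iz^{2i}$. For $\bj\in\cJ$, put
$$T_\bj=\bigotimes_l\Lambda^{j_l}V,\qquad \Pi_\bj=\bigotimes_l\Pi_{(d_l-j_l)/2}.$$

\begin{prop}\label{BO prop}
$H(N)$ has a finite filtration by graded $\cS$-submodules whose subquotients are the $T_\bj\otimes\Pi_\bj$, for $\bj\in\cJ$. The same holds for $H(N^\tau)$, with $V$ replaced by its $(q-1)$-dimensional submodule $xV$.
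\end{prop}

\begin{proof}
We have $N=\bigotimes_l\Gamma^{d_l}E$ with $E=\F[t]$. Since $\partial w_m=p_{2q-1}w_m$, we also have $N^\tau\cong w_mN=\bigotimes_l\Gamma^{d_l}E$ with $E=t\F[t]$. By the K\"unneth theorem, it suffices to analyze the divided power algebra $\Gamma E=\bigoplus_d\Gamma^dE$ in these two cases. Let $U\subset E$ be spanned by the even powers of $t$, so that $U$ is $\F[x]$ or $x\F[x]$, with $x=t^2$.

The differential module $E$ is the direct sum of the cycles $x^k\in U$ with $k<q$ and the pairs $u=t^{2k+1}$, $v=\partial u=x^{k+q}$, for $k\geq0$. On the divided power algebra of such a pair,
$$\partial(\gamma_a(u)\gamma_b(v))=(b+1)\gamma_{a-1}(u)\gamma_{b+1}(v).$$
So its homology has basis the $\gamma_b(v)$ with $b$ even, while those with $b$ odd are boundaries. It follows that $H(\Gamma E)$ is the quotient of $\Gamma U$ by the ideal generated by $x^q\F[x]\subset\Gamma^1U$.

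Filter this quotient by the powers of the ideal $(U)$ generated by $\Gamma^1U$. The algebra $\Gamma U$ is exterior on the elements $\gamma_{2^b}(x^k)$, so the associated graded algebra is
$$\Lambda\big(U/x^q\F[x]\big)\otimes\Gamma U/(U).$$
The filtration and this identification respect $\cS$, because $c(z)$ acts by the algebra map induced by $1+xz$.

The algebra $\Gamma U/(U)$ vanishes in odd weights $d$. In weight $2i$, substitute $(y_1,y_1,\dots,y_i,y_i)$ for $(x_1,\dots,x_{2i})$. This kills each monomial symmetric function in which some exponent has odd multiplicity, and sends the others to distinct monomial symmetric functions in $y_1^2,\dots,y_i^2$. So it identifies the weight $2i$ part of $\Gamma U/(U)$ with the symmetric polynomials in the $y_a^2$, or, in the twisted case, with their multiples by $\prod y_a^2$. As $c(z)$ becomes $\prod(1+y_a^2z^2)$, either module is isomorphic to $\Pi_i$.
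\end{proof}

Define $g_k\in\cS$ by $\sum_k g_ky^k=(\sum_kc_{2k}y^k)^{-1}$. For $\bj\in\cJ$, put $i=(m-|\bj|)/2$, so that $i\le e$ and $h-i=\lfloor|\bj|/2\rfloor$. Let $\fa_\bj=(\pi,g_{i+1},\dots,g_h)\subset\cS$.

\begin{lem}\label{piece lemma}
The sequence $c_2,\dots,c_{2i}$ is regular on $T_\bj\otimes\Pi_\bj$. As a module over the $\pi_k$, the quotient is a sum of $\mult{(\bd-\bj)/2}$ copies of $T_\bj$. Moreover,
$$\kappa(\pi,\mathbf c\,;T_\bj\otimes\Pi_\bj)=2^{q-1}\,2^{\lfloor|\bj|/2\rfloor}\mult{(\bd-\bj)/2}\,\beta(\fa_\bj;T_\bj).$$
The same statements hold with $xV$ in place of $V$.
\end{lem}

\begin{proof}
On $\Pi_\bj$, the series $c(z)$ acts as $P(z^2)$ for a polynomial $P(y)=\sum_{k\le i}P_ky^k$, and the $\pi_k$ act as zero. The ring $\Pi_\bj$ consists of the invariants of a Young subgroup of $\Sigma_i$ in a polynomial ring, so it is free over $\F[P_1,\dots,P_i]$ of rank $\mult{(\bd-\bj)/2}$.

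On $T_\bj\otimes\Pi_\bj$, the series $\sum c_{2k}y^k$ acts as $g(y)^{-1}P(y)$, where $g(y)=\sum g_ky^k$ acts on the factor $T_\bj$. So a unitriangular change of generators turns $\mathbf c$ into
$$P_1+g_1,\ \dots,\ P_i+g_i,\ g_{i+1},\ \dots,\ g_h.$$
The first $i$ of these form a regular sequence on $T_\bj[P_1,\dots,P_i]$, with quotient $T_\bj$. All the assertions follow.
\end{proof}

\begin{cor}\label{bound cor}
We have
$$\|N/J\|\le2^{q-1}\sum_{\bj\in\cJ}\omega(\bj)\frac{\beta(\fa_\bj;T_\bj)}{\dim T_\bj}\qquad\text{and}\qquad\|N^\tau/J\|\ll(q-1)^rk_0.$$
\end{cor}

\begin{proof}
Lemma \ref{R lemma}, applied to $N/(\mathbf c)$, and (K3) give $\|N/J\|\le\kappa(\pi,\mathbf c\,;H(N))$. Now use (K1), Proposition \ref{BO prop} and Lemma \ref{piece lemma}. The same argument, with the bound $\beta\le\dim$, gives $\|N^\tau/J\|\le2^{q-1}\sum_\bj\omega_{q-1}(\bj)$. Apply Lemma \ref{weight lemma}.
\end{proof}

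\section{The proofs of Theorems \ref{size thm} and \ref{sharp thm}}\label{upper section}

\subsection{Tensor powers of a two dimensional module}
Let $D=\F[x]/(x^2)$, and let $b_t=\beta(c_1,c_2,c_4,c_8,\dots;D^{\otimes t})$. Only finitely many of these operators are nonzero, so this makes sense by (K2).

\begin{lem}\label{D lemma}
$b_t\le\binom t{\lfloor t/2\rfloor}\le2^t/\sqrt{t+1}$.
\end{lem}

\begin{proof}
The second inequality is standard. For the first, $b_0=1$, and $b_{t+1}\le2b_t$ because $D$ is an extension of two trivial modules.

The filtration $\F\cdot(x_1+x_2)\subset\Gamma^2D\subset D\otimes D$ has subquotients $\F$, $D'$ and $\F$, where $D'$ is $D$ with $c(z)$ acting as $1+xz^2$. So $D^{\otimes(2k+1)}$ has a filtration with $\binom kt2^{k-t}$ subquotients isomorphic to $D\otimes D'^{\otimes t}$, for each $t\le k$.

On $D\otimes D'^{\otimes t}$, the element $c_1$ acts on $D$ alone. For $a\ge1$, the element $c_{2^a}$ acts on $D'^{\otimes t}$ alone, just as $c_{2^{a-1}}$ acts on $D^{\otimes t}$. Since $\beta(c_1;D)=1$, (K1) gives
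$$b_{2k+1}\le\sum_t\binom kt2^{k-t}b_t.$$
Now $\binom t{\lfloor t/2\rfloor}$ is the constant term of $(1+z)(z+z^{-1})^t$. By induction, $b_{2k+1}$ is at most the constant term of $(1+z)(2+z+z^{-1})^k$, which is $\binom{2k+1}k$. Finally, $b_{2k+2}\le2\binom{2k+1}k=\binom{2k+2}{k+1}$.
\end{proof}

\subsection{A degeneration}
Fix $\bj\in\cJ$, and again put $i=(m-|\bj|)/2$.

\begin{lem}\label{degree lemma}
The ideal $\fa=\fa_\bj+\Ann T_\bj$ contains every homogeneous element of $\cS$ of degree greater than $2i(q-1)$.
\end{lem}

\begin{proof}
Let $K\subset\cS$ be the span of the monomial symmetric functions $m_\lambda$ with $\lambda_1\ge q$. It is an ideal, and it annihilates $T_\bj$. It is also a coideal, since the coproduct of $m_\lambda$ distributes the parts of $\lambda$ between two factors. As $\cS$ is graded and connected, $K$ is preserved by the antipode $\chi$.

We have $\pi_k\in K$ for $k\ge q$. So $\fa$ contains $\pi_k$ for all odd $k$, and hence, by Newton's identities, $c_k$ for all odd $k$. On $T_\bj$, the $g_k$ with $k>h$ satisfy $g_k=\sum_{b=1}^{h-i}c_{2b}g_{k-b}$. So $\fa$ contains $g_k$ for all $k>i$. Since
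$$\chi c(z)=c(z)^{-1}\equiv\sum_kg_kz^{2k}\mod\fa,$$
we get $\chi c_k\in\fa$ for all $k>2i$.

Thus $\chi\fa$ contains $K$ and all $c_k$ with $k>2i$. It therefore contains every $m_\lambda$ for which $\lambda$ has a part of size at least $q$ or has more than $2i$ parts. These span $\cS$ in degrees greater than $2i(q-1)$, and $\chi$ is an automorphism preserving degree.
\end{proof}

\begin{prop}\label{degeneration prop}
If at least $r'$ of the $j_l$ equal $1$, then
$$\frac{\beta(\fa_\bj;T_\bj)}{\dim T_\bj}\ll\Big(\frac{i+1}{\sqrt{r'+1}}\Big)^{q-1}.$$
\end{prop}

\begin{proof}
Let $b\geq0$ be least with $2^b>2i(q-1)$, so that $2^b\ll i+1$. For $1\le k<q$ and $a\ge b$, let $E_{k,a}$ be the elementary symmetric function of index $2^a$ in $x_1^k,x_2^k,\dots$. Let $\mathcal E$ be the finite list of those with $2^a\le|\bj|$. By Lemma \ref{degree lemma} and (K2), $\beta(\fa_\bj;T_\bj)\le\beta(\mathcal E;T_\bj)$.

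Put $L=\lfloor r'/(q-1)\rfloor$, and write $T_\bj=W\otimes T'$ with $W=V^{\otimes L(q-1)}$. The graded module $T'$ has a filtration with trivial subquotients. Hence
$$\beta(\mathcal E;T_\bj)/\dim T_\bj\le\beta(\mathcal E;W)/\dim W.$$

Give $W$ the increasing filtration by the number of variables that occur in a monomial. Then $E_{k,a}$ raises filtration by at most $2^a$. Let $y_k:V\to V$ send $1$ to $x^k$ and kill $xV$. The leading term of $E_{k,a}$ is the elementary symmetric function of index $2^a$ in the copies of $y_k$ acting on the tensor factors. By (K1), we may replace the $E_{k,a}$ by these leading terms.

Divide the factors of $W$ into $q-1$ blocks of size $L$. In each factor of the $k$th block, consider the span of the $x^{k'}$ with $k'\ne0,k$. It is killed by $y_1,\dots,y_{q-1}$. The quotient is a copy of $D$, on which $y_k$ acts as $x$ and the other operators act as zero. Pass to the associated graded space again. The Koszul complex becomes a tensor product of $q-1$ copies of the Koszul complex of the $c_{2^a}$, $a\ge b$, on $(D\oplus\F^{q-2})^{\otimes L}$. Here $\F^{q-2}$ is a trivial module.

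Each $c_{2^a}$ has square zero on this last module. So, by (K2), appending the $b$ missing elements $c_1,\dots,c_{2^{b-1}}$ divides $\beta$ by at most $2^b$. Lemma \ref{D lemma} now gives
$$\frac{\beta(\mathcal E;W)}{\dim W}\le\Big(2^b\sum_{t=0}^L\binom Lt\Big(\frac2q\Big)^t\Big(1-\frac2q\Big)^{L-t}\frac1{\sqrt{t+1}}\Big)^{q-1}.$$
The mean of $1/(t+1)$ for this binomial distribution is at most $q/(2L+2)$. By the Cauchy--Schwarz inequality, the sum is at most $\sqrt{q/(2L+2)}\ll1/\sqrt{r'+1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{size thm} and \ref{sharp thm}]
We know that $F_n(\bd)\le k_n\le k_{Q_n}$. In view of Proposition \ref{lower prop}(a), it remains to show that $k_{Q_n}(\Fl(\bd))\ll q^r\delta k_0$. We bound the two terms in Proposition \ref{reduction prop} using Corollary \ref{bound cor}.

Since $\delta\ge(r+1)^{-(q-1)/2}$, we have $\|N^\tau/J\|\ll(q-1)^rk_0\ll q^r\delta k_0$.

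For the other term, we claim that $\beta(\fa_\bj;T_\bj)/\dim T_\bj\ll\delta$ for every $\bj$. This is clear if $\delta=1$. Otherwise $(e+1)^2<r+1$, so $e<r/2$, and at least $r/2$ of the $j_l$ equal $1$. As $i\le e$, the claim follows from Proposition \ref{degeneration prop}. So $\|N/J\|\ll\delta\Omega\ll q^r\delta k_0$, by Lemma \ref{weight lemma}.
\end{proof}

\section{The proof of Theorem \ref{asymptotic thm}}\label{asymptotic section}

\subsection{A finite Hopf algebra}
Over its subring $\F[\pi_1,\pi_3,\dots,\pi_{2q-3}]$, the differential algebra $R$ is the Koszul complex of $\pi_q,\dots,\pi_{2q-2}$. For each odd $j\le2q-3$ there is a unique $a_j\geq0$ with $q\le2^{a_j}j\le2q-2$. Therefore
$$\fu:=H(R)=\bigotimes_j\F[\pi_j]/(\pi_j^{2^{a_j}}).$$
This is a Hopf algebra, with the $\pi_j$ primitive. Since $a_j$ counts the integers in $[1,q-1]$ with odd part $j$, it has dimension $2^{q-1}$, and its socle is spanned by $\pi_1\pi_2\cdots\pi_{q-1}$. The standard resolutions over truncated polynomial algebras show that
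\begin{equation}\label{tor bound}
\dim\Tor_b^\fu(T,\F)\le(b+1)^q\dim T
\end{equation}
for $T=\F$, and hence for every finite dimensional $\fu$-module $T$.

\begin{lem}\label{free lemma}
There is a number $0<\theta<1$, depending only on $n$, with the following property. If at least $r/2$ of the $j_l$ equal $1$, then $T_\bj$ is the direct sum of a free $\fu$-module and a $\fu$-module of dimension $\ll\theta^r\dim T_\bj$.
\end{lem}

\begin{proof}
In $V^{\otimes(q-1)}$, the element $\pi_1\pi_2\cdots\pi_{q-1}\cdot1$ contains $x_1x_2^2\cdots x_{q-1}^{q-1}$ with coefficient $1$. So $1$ generates a free submodule. This is a direct summand, as $\fu$ is self-injective. The tensor product of a free module with any module is free. Thus each block of $q-1$ factors $V$ multiplies the proportion outside a free summand by a fixed number less than $1$.
\end{proof}

\subsection{Realizing a minimal resolution}
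Let $\mathcal A=R[\mathbf c]\subset B$. Then $N$ is free over $\mathcal A$, we have $\mathcal A/J=\F$, and $H(\mathcal A)=\fu[\mathbf c]$. By Proposition \ref{BO prop} and Lemma \ref{piece lemma}, $H(N)$ is a finitely generated graded $\fu[\mathbf c]$-module. Put
$$f_b=\dim\Tor_b^{\fu[\mathbf c]}(H(N),\F),\qquad f'_b=\dim\Tor_b^{\F[\mathbf c]}(H(N),\F).$$
The sum of all the $f_b$ may be infinite, so we stop the resolution after $r$ steps.

\begin{lem}\label{resolution lemma}
$\displaystyle\|N/J\|\le\sum_{b<r}f_b+4^{q-1}f_r+2^{q-1}\sum_{b>r}f'_b$.
\end{lem}

\begin{proof}
Let $Z_b$ be the $b$th syzygy in a minimal $\fu[\mathbf c]$-resolution of $Z_0=H(N)$. We construct differential $\mathcal A$-modules $N_b$, free over $\mathcal A$, with $H(N_b)\cong Z_b$. Put $N_0=N$. Given $N_b$, choose cycles representing $f_b$ generators of $Z_b$. They define a map $\mathcal A^{f_b}\to N_b$ that is onto in homology. Let $N_{b+1}$ be its mapping cone.

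Reducing the cone sequence modulo $J$ gives $\|N_b/J\|\le f_b+\|N_{b+1}/J\|$. By Lemma \ref{R lemma} and (K3),
$$\|N_r/J\|\le2^{q-1}\|N_r/(\mathbf c)\|\le2^{q-1}\kappa(\mathbf c\,;Z_r).$$
The Koszul homology of $Z_r$ in degree $0$ has dimension at most $2^{q-1}f_r$. In degree $b>0$ it has dimension $f'_{r+b}$, because $\fu[\mathbf c]$ is free over $\F[\mathbf c]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic thm}]
By Proposition \ref{lower prop}(b), it suffices to show that
$$k_{Q_n}(\Fl(\bd))\le(2^{1-q}+o(1))\Omega\qquad\text{as }r\to\infty.$$
Corollary \ref{bound cor} gives $\|N^\tau/J\|\ll(1-1/q)^r\Omega$. So by Proposition \ref{reduction prop} we need only estimate the right side of Lemma \ref{resolution lemma}. Dimensions of $\Tor$ groups are subadditive, so we may treat the subquotients of Proposition \ref{BO prop} separately.

Fix $\bj$, of excess $a$, and put $k=\lfloor|\bj|/2\rfloor=h-i$. Use Lemma \ref{piece lemma} to divide by the regular sequence $c_2,\dots,c_{2i}$, and filter by exterior degree in the Koszul complex of the remaining $k$ elements of $\mathbf c$. This shows that $T_\bj\otimes\Pi_\bj$ contributes at most
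$$\mult{(\bd-\bj)/2}\sum_{b'}\binom k{b'}\dim\Tor^\fu_{b-b'}(T_\bj,\F)$$
to $f_b$, and at most $\mult{(\bd-\bj)/2}\binom kb\dim T_\bj$ to $f'_b$. Recall that $\omega(\bj)=2^k\mult{(\bd-\bj)/2}\dim T_\bj$.

Suppose that $a<r/2$. Then $k<r$, so there is no contribution to $f'_b$ for $b>r$. Also, Lemma \ref{free lemma} applies. The free summand of $T_\bj$ has rank at most $2^{1-q}\dim T_\bj$. It contributes only to the $f_b$ with $b\le k<r$, and at most $2^{1-q}\omega(\bj)$ in total. By \eqref{tor bound}, the other summand contributes $\ll r^{q+1}\theta^r\omega(\bj)$.

Suppose that $a\ge r/2$. By \eqref{tor bound}, the whole contribution is $\ll r^{q+1}\omega(\bj)$. By Lemma \ref{weight lemma}, the sum over all such $\bj$ is
$$\ll r^{q+1}\,\Omega\sum_{a\ge r/2}q^{2a}/a!=o(\Omega).$$

Adding the contributions gives $\|N/J\|\le(2^{1-q}+o(1))\Omega$.
\end{proof}

\section{Towards an exact formula}\label{conj section}

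Theorems \ref{sharp thm} and \ref{asymptotic thm} suggest the following.

\begin{conj}\label{exact conj}
$k_{Q_n}(\Fl(\bd))=F_n(\bd)$ for all $n$ and $\bd$. Consequently, the AHSS for $K(n)^*(\Fl(\bd))$ collapses at $E_{2^{n+1}}$.
\end{conj}

This holds when $m\le2^{n+1}$, by the argument used for Grassmannians in \cite{kl2}. In that range every $\mu_\alpha$ is at most $2$, and (1) and (2) agree for flags in $\R^{\mu_\alpha}$. So $F_n(\bd)=\mult{\bd}$, and the AHSS collapses at $E_2$.

For $s=2$, Conjecture \ref{exact conj} is the conjecture of Kuhn and Lloyd. To see this, note that by (2) the polynomial $\sum_dk_0(\Gr_d(\R^\mu))z^d$ equals $(1+z)^2(1+z^2)^{\mu/2-1}$ if $\mu>0$ is even, and $(1+z)(1+z^2)^{(\mu-1)/2}$ if $\mu$ is odd. Let $m=2^{n+1}-\epsilon+2l$ with $\epsilon\in\{0,1\}$ and $l\geq0$. Multiplying these polynomials over $\mu_1,\dots,\mu_q$ gives
$$F_n(d,m-d)=\sum_i\binom{2^{n+1}-\epsilon}{d-2i}\binom li,$$
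which is the formula of \cite{kl2}.

Our argument falls short of equality in two ways. First, we only bound the contributions of $N^\tau$ and of the nonfree parts of the $T_\bj$. These become negligible as $r\to\infty$, but they do not vanish. Second, when $e$ is not large compared with $\sqrt r$, the degeneration in Proposition \ref{degeneration prop} controls the Koszul homology only up to a constant. This is why Theorem \ref{asymptotic thm} does not cover complete flags.

\end{document}
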